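\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bh}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of Vlamis's Theorems on the Moments of a Length Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact hyperbolic manifold with totally geodesic boundary, consider the time that a geodesic normal to the boundary needs to return to the boundary. Vlamis showed, using Patterson--Sullivan theory, that all moments of this time are finite, and he expressed them as sums over the orthospectrum. We give a short proof that uses only hyperbolic trigonometry and a change of variables. It yields an explicit exponential moment bound, and it proves Basmajian's identity along the way with no appeal to the limit set.
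\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected hyperbolic manifold $M$ of dimension $n\geq 2$ whose boundary is nonempty and totally geodesic. Following Basmajian \cite{basmajian}, we call an oriented geodesic arc in $M$ an \emph{orthogeodesic} if it meets $\partial M$ at right angles at both ends. The \emph{orthospectrum} $|O_M|$ lists the lengths of the orthogeodesics with multiplicity.

For $x\in\partial M$, let $L(x)\in(0,\infty]$ be the time at which the unit speed geodesic leaving $x$ along the inward normal returns to $\partial M$. We do not assume that $L$ is finite almost everywhere. Write $V$ for hyperbolic volume on $\partial M$, and $E$ for expectation with respect to the probability measure $m=V/V(\partial M)$. The \emph{moments} of $L$ are the numbers $A_k(M)=E[L^k]$. The two main theorems of Vlamis \cite[Theorems 1.1 and 1.2]{vlamis} say that the moments are finite and compute them. We give a simpler proof, and we state the first theorem in the quantitative form that the proof provides.

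\begin{Thm}\label{finiteness}
There is an $\ep=\ep(M)>0$ with $E[e^{\ep L}]\leq 2$. In particular, $L$ is finite almost everywhere, and $A_k(M)\leq 2\,k!\,\ep^{-k}<\infty$ for every integer $k\geq0$.
\end{Thm}

\begin{Thm}\label{ortho}
Let $\Omega_{n-2}$ denote the volume of the unit $(n-2)$-sphere, and put
\[
F_{n,k}(\ell)=\Omega_{n-2}\int_0^{\log\coth(\ell/2)}
\left[\frac12\log\frac{\coth \ell+\cosh r}{\coth \ell-\cosh r}\right]^k\sinh^{n-2}r\,dr .
\]
Every integer $k\geq 0$ satisfies
\[
A_k(M)=\frac1{V(\partial M)}\sum_{\ell\in|O_M|}F_{n,k}(\ell),
\]
and the case $k=0$ is Basmajian's identity.
\end{Thm}

\noindent
The identity in question is the following. It is a consequence of our argument and is not used in it.

\begin{Thm}[Basmajian's Identity, \cite{basmajian}]\label{bas}
With $V_{n-1}(r)$ the volume of a ball of radius $r$ in $\bh^{n-1}$,
\[
V(\partial M)=\sum_{\ell\in|O_M|}V_{n-1}\bigl(\log\coth(\ell/2)\bigr).
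\]
\end{Thm}

The factor $\frac12$ in $F_{n,k}$ corrects a misprint. In the arXiv version of \cite{vlamis} it appears in the formula for $L$ in \S4.2 but is missing from the definition of $F_{n,k}$. With the integrand printed there, the right side in Theorem \ref{ortho} equals $2^kA_k(M)$.

The difficulty lies in showing that long normal geodesics are rare. The proof in \cite{vlamis}, like that of Bridgeman and Tan \cite{bt} for the geodesic flow, covers the long geodesics by shadows of orbit points and estimates each shadow. It then quotes two theorems about the Hausdorff dimension $\delta$ of the limit set: orbits grow at most like $e^{\delta r}$ \cite{sullivan79}, and $\delta<n-1$ \cite{sullivan84,tukia}. The summation formula also uses the fact that the limit set has measure zero \cite{ahlfors}. Elementary arguments for orbit growth and for gaps between critical exponents can be found in \cite{peigne}, and Stratmann \cite{stratmann} bounds $\delta$ in terms of the convex core by refining the shadow lemma.

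We do without all of these steps. We extend the normal geodesics beyond $M$ and measure how much time they spend in each region. This measure has a density that varies by a bounded factor on each compact set. So the time spent near $M$ is controlled by the time spent in a shell around $M$, and each geodesic crosses that shell quickly. Applying this comparison with an exponential weight proves Theorem \ref{finiteness}.

Several of the ideas have precedents. The density is a Poincar\'e series, and we compare its values term by term, as in the classical proof that convergence of such a series does not depend on the base point. Truncating an exponential weight and absorbing it is a standard device in decay estimates (see \cite{agmon}). The principle that holes of definite size force exponential decay also underlies Tukia's theorem \cite{tukia}. We have not found the argument of \S3 in the literature. The decomposition in \S4 is due to Basmajian (see also Calegari \cite{calegari}), and the integration over it is due to Vlamis. We include both with full proofs.

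\section{Walls and Normal Geodesics}

We use the standard description of the universal cover (see \cite{thurston}). It is a closed convex set $\wt M\subset\bh^n$ bounded by countably many hyperplanes, which we call \emph{walls}. Distinct walls are a positive distance apart, and $\bh^n\setminus\wt M$ is a disjoint union of open half-spaces, one behind each wall. The group $\Gamma=\pi_1M$ acts freely and properly discontinuously on $\bh^n$ by isometries, and $N=\bh^n/\Gamma$ is a complete hyperbolic manifold containing $M=\wt M/\Gamma$.

For $x\in\partial M$, let $\al_x\colon\br\to N$ be the complete geodesic whose velocity at time $0$ is the inward unit normal at $x$. A lift of $\al_x$ starts on a wall and lies behind it at all negative times. If $L(x)<\infty$, the lift meets a second wall at time $L(x)$. It is not contained in that wall, so it crosses at some angle $\theta\in(0,\pi/2]$ and remains behind the wall forever. In particular, it meets no third wall.

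Put $h(p)=\sinh d(p,M)$ for $p\in N$. Then $h(\al_x(t))=0$ for $0\leq t\leq L(x)$. For $u\geq0$ we have
\begin{equation}\label{eq:escape}
h(\al_x(-u))=\sinh u,\qquad h\bigl(\al_x(L(x)+u)\bigr)=\sin\theta\,\sinh u ,
\end{equation}
where the second formula applies when $L(x)<\infty$ and is the sine rule for a right triangle. Define
\[
K=\{h\leq2\},\qquad B=\{1\leq h\leq 2\}.
\]
These sets are compact and have positive volume. Let
\[
\tau(x)=\int_0^\infty \mathbf 1_K(\al_x(t))\,dt\ \in[L(x),\infty].
\]
This function is measurable, and so is $L$, which is given by the same formula with $M$ in place of $K$.

\begin{Lem}\label{lem:shell}
For $t\geq0$, the point $\al_x(t)$ lies in $K$ if and only if $t\leq\tau(x)$. The set $\{t\in\br:\al_x(t)\in B\}$ has length at most $2$ and is contained in $(-\infty,\tau(x)]$.
\end{Lem}

\begin{proof}
By \eqref{eq:escape}, $h\circ\al_x$ is nondecreasing on $[0,\infty)$. This gives the first claim and, since $B\subset K$, the containment. As $\sinh(u+1)\geq2\sinh u$, each function in \eqref{eq:escape} takes at most one unit of time to rise from $1$ to $2$.
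\end{proof}

\section{Finiteness of the Moments}

Given a continuous weight $w\colon\br\to(0,\infty)$, define a Borel measure on $N$ by
\[
\mu(A)=\int_{\partial M}\int_\br w(t)\,\mathbf 1_A(\al_x(t))\,dt\,dm(x).
\]
Thus $\mu(A)$ is the expected weighted time that a normal geodesic spends in $A$. We allow the value $\infty$. Set
\[
C=e^{n\diam K}\,\frac{\Vol(K)}{\Vol(B)}\geq1,
\]
and note that $C$ does not depend on $w$.

\begin{Lem}\label{lem:compare}
If $\log w$ is $1$-Lipschitz, then $\mu(K)\leq C\mu(B)$.
\end{Lem}

\begin{proof}
For a wall $P$, let $t_P\colon\bh^n\to\br$ be the signed distance to $P$, positive on the side of $\wt M$. In normal coordinates about $P$, the metric of $\bh^n$ is $dt^2+\cosh^2t\;g_P$. Hence $(x,t)\mapsto\al_x(t)$ is a local diffeomorphism $\partial M\times\br\to N$ with Jacobian $\cosh^{n-1}t$.

Let $p\in N$ and choose a lift $z\in\bh^n$. The solutions $(x,t)$ of $\al_x(t)=p$ are in bijection with the walls. Indeed, the lift of $\al_x$ that passes through $z$ at time $t$ is the perpendicular from $z$ to the wall $P$ on which it starts, and $t=t_P(z)$. Conversely, the perpendicular from $z$ to any wall projects to a solution. By the change of variables formula, $\mu$ therefore has the density
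\begin{equation}\label{eq:density}
\rho(p)=\frac1{V(\partial M)}\sum_{P}\frac{w(t_P(z))}{\cosh^{n-1}t_P(z)}\ \in(0,\infty]
\end{equation}
with respect to volume on $N$.

The functions $t_P$, $\log w$ and $\log\cosh$ are all $1$-Lipschitz, so the logarithm of each summand is an $n$-Lipschitz function of $z$. Any $p,q\in K$ have lifts at distance at most $\diam K$. Comparing the two series term by term gives
\[
\rho(p)\leq e^{n\diam K}\rho(q).
\]
Integrating over $(p,q)\in K\times B$ yields $\Vol(B)\,\mu(K)\leq e^{n\diam K}\Vol(K)\,\mu(B)$.
\end{proof}

One choice of weight now gives the first theorem.

\medskip
\noindent
{\bf Theorem \ref{finiteness}.} {\it
For $\ep=1/(4C)$ we have $E[e^{\ep L}]\leq 2$. In particular, $L$ is finite almost everywhere, and $A_k(M)\leq 2\,k!\,\ep^{-k}$ for every integer $k\geq0$.}

\begin{proof}
Fix $T>0$ and take $w(t)=e^{\ep\min(t,T)}$, with $w(\infty)=e^{\ep T}$. This weight is bounded and nondecreasing, and $\log w$ is $1$-Lipschitz. Put $I=E[w(\tau)]$, which is finite.

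Since $w(0)=1$ and $w'\leq\ep w$ away from $T$, we have $w(\tau)-1\leq\ep\int_0^\tau w(t)\,dt$. The first claim of Lemma \ref{lem:shell} then gives $I-1\leq\ep\mu(K)$. The second claim, together with the monotonicity of $w$, gives $\mu(B)\leq 2I$. By Lemma \ref{lem:compare},
\[
I-1\leq\ep\,\mu(K)\leq\ep C\mu(B)\leq 2\ep C I=\tfrac12 I ,
\]
so $I\leq2$. Let $T\to\infty$. Monotone convergence and $L\leq\tau$ give $E[e^{\ep L}]\leq2$. The bound on the moments follows from $(\ep L)^k\leq k!\,e^{\ep L}$.
\end{proof}

\noindent
{\bf Remark.}
The argument of \cite{vlamis} also shows that $E[e^{sL}]<\infty$ for $0<s<n-1-\delta$. Our theorems do not need this, but it can be read from \eqref{eq:density}. Here we regard $\delta$ as the exponent of convergence of $\sum_{\gamma\in\Gamma}e^{-\sigma d(z,\gamma z)}$, which equals the dimension of the limit set by \cite{sullivan79}. Take $w(t)=e^{st}$, so that $s\mu(M)=E[e^{sL}]-1$. Fix $z\in\wt M$, and assign to each wall $P$ a point of $\Gamma z$ within $\diam M$ of the point of $P$ nearest to $z$. The walls are locally finite, so each orbit point is used a bounded number of times. Thus \eqref{eq:density} is at most a constant times the above series at $\sigma=n-1-s>\delta$, and so converges at $z$. Termwise comparison shows that $\rho$ is bounded on $M$, whence $\mu(M)<\infty$.

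\section{Summing over the Orthospectrum}

\subsection{Decomposing the Boundary}

For an ordered pair $(P,Q)$ of distinct walls, let $U(P,Q)$ be the set of points of $P$ whose inward normal ray meets $Q$. Let $o(P,Q)\in P$ be the foot of the common perpendicular from $P$ to $Q$. The lifts of the orthogeodesics are exactly these common perpendiculars, so orthogeodesics correspond bijectively to $\Gamma$-orbits of such pairs.

\begin{Lem}\label{lem:decomp}
Choose one pair $(P,Q)$ for each orthogeodesic. The sets $U(P,Q)$ project injectively to $\partial M$, and their images partition $\{L<\infty\}$.
\end{Lem}

\begin{proof}
A point of $\partial\wt M$ lies on exactly one wall, and by \S2 its normal ray meets at most one other. So, taken over all pairs, the sets $U(P,Q)$ partition the preimage of $\{L<\infty\}$. Moreover $\gamma U(P,Q)=U(\gamma P,\gamma Q)$ for $\gamma\in\Gamma$. An element that preserves both $P$ and $Q$ fixes $o(P,Q)$ and is therefore trivial. Hence $\Gamma$ permutes the parts freely, and the lemma follows.
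\end{proof}

\subsection{Computing the Length Function}

\begin{Lem}\label{lem:length}
Let $\ell=d(P,Q)$ and $o=o(P,Q)$. Then $U(P,Q)$ is the open ball in $P$ with center $o$ and radius $\log\coth(\ell/2)$. The normal ray from a point of this ball at distance $r$ from $o$ meets $Q$ at time
\[
\frac12\log\frac{\coth \ell+\cosh r}{\coth \ell-\cosh r}.
\]
\end{Lem}

\begin{proof}
Work in the hyperboloid model, and let $\nu$ be the unit vector orthogonal to $P$ that points into $\wt M$. The normal ray from $y\in P$ is $t\mapsto y\cosh t+\nu\sinh t$. The wall $Q$ is the orthogonal complement of $\eta=o\sinh\ell+\nu\cosh\ell$, the velocity at time $\ell$ of the ray from $o$. With $r=d(y,o)$ we have $\langle y,o\rangle=-\cosh r$, so
\[
\langle y\cosh t+\nu\sinh t,\eta\rangle=\cosh\ell\,\sinh t-\sinh\ell\,\cosh r\,\cosh t .
\]
This vanishes exactly when $\tanh t=\cosh r/\coth\ell$. There is a solution if and only if $\cosh r<\coth\ell=\cosh(\log\coth(\ell/2))$, and it is the stated time.
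\end{proof}

\subsection{Proof of Theorem \ref{ortho}}

We recall the statement.

\medskip
\noindent
{\bf Theorem \ref{ortho}.} {\it
Every integer $k\geq0$ satisfies
\[
A_k(M)=\frac1{V(\partial M)}\sum_{\ell\in|O_M|}F_{n,k}(\ell),
\]
and the case $k=0$ is Basmajian's identity.}

\begin{proof}
By Theorem \ref{finiteness}, the set $\{L=\infty\}$ is null. By Lemma \ref{lem:decomp}, the integral $\int_{\partial M}L^k\,dV$ is therefore the sum, over the orthogeodesics, of the integrals of the lift of $L^k$ over the sets $U(P,Q)$. In polar coordinates about $o(P,Q)$, a radial function is integrated against $\Omega_{n-2}\sinh^{n-2}r\,dr$. Lemma \ref{lem:length} then shows that an orthogeodesic of length $\ell$ contributes $F_{n,k}(\ell)$. Dividing by $V(\partial M)$ gives the formula.

Finally, $A_0(M)=1$ and $F_{n,0}(\ell)=V_{n-1}(\log\coth(\ell/2))$, so the case $k=0$ is Theorem \ref{bas}.
\end{proof}

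\end{document}
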